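# Complex eigenvalues near the Landau levels at arbitrary coupling, and counterexamples to Sambou's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H_0$ be the Schrödinger operator in $\mathbb R^3$ with constant magnetic field, and let $H=H_0+\Phi V$ with $V\ge0$ and $\Phi\notin\mathbb R$. For small coupling and Gaussian decay across the field, Sambou proved that eigenvalues of $H$ accumulate at a Landau level if $\operatorname{Re}\Phi<0$ and do not if $\operatorname{Re}\Phi>0$. He conjectured this criterion in general. We prove it, with asymptotics for the counting function, for every coupling at the lowest level and outside a locally finite set of couplings at all levels. We then show that at every higher level both implications fail for suitable bounded, compactly supported potentials. In these examples the asymptotic direction of each individual eigenvalue can be prescribed.

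## 1. Introduction

Write points of $\mathbb R^3$ as $(\zeta,t)$, with $\zeta=x_1+ix_2=\rho e^{i\theta}$. For $b>0$ let
$$H_0=\Big(-i\partial_1+\frac b2x_2\Big)^2+\Big(-i\partial_2-\frac b2x_1\Big)^2-b-\partial_t^2 .$$
The Landau levels are $\Lambda_q=2bq$, $q\ge0$. Let $P_q$ be the corresponding projections in $L^2(\mathbb R^2)$. We study $H=H_0+\Phi V$ under Assumption (A1) of [S1]:
$$0\le V(\zeta,t)\le F(\zeta)\langle t\rangle^{-\sigma},\qquad V\not\equiv0,\quad \sigma>3,\quad F\in L^p\cap L^\infty\ \text{ for some }1\le p<\infty. \tag{1}$$

We assume $\operatorname{Im}\Phi>0$. The case $\operatorname{Im}\Phi<0$ reduces to this one by the map $f\mapsto\overline{f(\bar\zeta,t)}$. All eigenvalues of $H$ then lie in the open upper half-plane $\mathbb C_+$. Indeed, $Hu=zu$ gives $\operatorname{Im}z\,\|u\|^2=\operatorname{Im}\Phi\,\langle Vu,u\rangle$, and $H_0$ has no eigenvalues.

Put $w(\zeta)=\frac12\int V(\zeta,t)\,dt$. For fixed $q$, let $\mu_1\ge\mu_2\ge\dots>0$ be the nonzero eigenvalues of $P_qwP_q$, and let $n(r)=\#\{j:\mu_j>r\}$. There are infinitely many $\mu_j$, because the functions in $\operatorname{Ran}P_q$ are real analytic. Also $n(r)=O(r^{-p})$, because $P_qwP_q$ belongs to the Schatten class $\mathcal S_p$ [R, Lemma 5.1].

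### Known results

Sambou [S1, Theorem 2.3 and Corollary 2.1], using the method of [BBR1], treats sufficiently small $|\Phi|$.

- If $\operatorname{Re}\Phi>0$, eigenvalues do not accumulate at $\Lambda_q$.
- If $\operatorname{Re}\Phi<0$, the eigenvalues near $\Lambda_q$ lie in a sector around the ray $\Lambda_q-\Phi^2\mathbb R_+$. If moreover $w\le e^{-c\langle\zeta\rangle^2}$, there are infinitely many, with a lower bound on their number in a sequence of annuli.

He then states the following [S1, Conjecture 2.1], which we write in the normalization $V\ge0$.

> **Conjecture.** Assume (1), and let $\Phi$ be neither real nor purely imaginary. Then complex eigenvalues of $H$ do not accumulate at $\Lambda_q$ if and only if $\operatorname{Re}\Phi>0$.

The three-dimensional Pauli result in [S2] has the same restrictions of small coupling and Gaussian decay. Bony, Bruneau and Raikov [BBR2] proved an abstract counting theorem under a generic invertibility hypothesis and applied it to resonances of real potentials. It was applied to complex potentials in even dimensions in [S2, S3]. That theorem needs analytic continuation around the threshold, which here means exponential decay in $t$. For such potentials it would give the leading asymptotics below, but it does not apply under (1). It also gives no information when the invertibility hypothesis fails. I know of no earlier resolution of the conjecture.

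### New results

Section 2 defines an explicit set $\mathcal E_q(V)\subset\mathbb C_+$ of *exceptional couplings*.

**Theorem A.** *Assume (1). Then $\mathcal E_0(V)=\emptyset$, and $\bigcup_q\mathcal E_q(V)$ has finitely many points in each bounded subset of $\mathbb C$. Let $\Phi\in\mathbb C_+\setminus\mathcal E_q(V)$.*

*(a) If $\operatorname{Re}\Phi>0$, then $H$ has no eigenvalue in some neighbourhood of $\Lambda_q$.*

*(b) If $\operatorname{Re}\Phi<0$, then eigenvalues of $H$ accumulate at $\Lambda_q$. As $z\to\Lambda_q$, each eigenvalue satisfies $z=\Lambda_q-\Phi^2\mu_j^2(1+o(1))$ for some $j$. Fix a small $r_0$, and let $N(r)$ count the eigenvalues with $r^2<|z-\Lambda_q|/|\Phi|^2\le r_0^2$, with algebraic multiplicity. Then for every $\epsilon>0$,*
$$|N(r)-n(r)|\le C\big(n(re^{-\epsilon})-n(re^{\epsilon})\big)+C_\epsilon,\qquad 0<r<r_0, \tag{2}$$
*where $C$ is an absolute constant and $C_\epsilon$ is independent of $r$.*

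Thus neither small coupling nor Gaussian decay is needed, and the lower bound of [S1] becomes an asymptotic formula. By (2), $N(r)\sim n(r)$ whenever $n$ is regularly varying at $0$. This covers the power-like, exponentially decaying and compactly supported $w$ of [R, RW].

The second theorem shows that the exceptional set cannot be removed.

**Theorem B.** *Let $q\ge1$, $\Phi\in\mathbb C_+$ and $\epsilon_0>0$. Let $(\gamma_j)$ be any complex sequence with $0<\inf|\gamma_j|\le\sup|\gamma_j|<1$. There exist a compactly supported $V\not\equiv0$ with $0\le V\le\epsilon_0$, and numbers*
$$\kappa_j=-\Phi\,\gamma_j\,\mu_j\,(1+o(1)),\qquad j\ge j_0,$$
*with the following property. The eigenvalues of $H$ in a neighbourhood of $\Lambda_q$ are exactly those points $\Lambda_q-\kappa_j^2$ for which $\operatorname{Re}\kappa_j>0>\operatorname{Im}\kappa_j$. These eigenvalues are algebraically simple.*

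The arguments of the $\gamma_j$ are arbitrary, so we obtain the following.

**Corollary.** *For every $q\ge1$ and every $\Phi\in\mathbb C_+$, each of the following occurs for some bounded, compactly supported $V\ge0$, $V\not\equiv0$:*

1. *$H$ has no eigenvalue near $\Lambda_q$;*
2. *eigenvalues accumulate at $\Lambda_q$ along any prescribed ray in $\mathbb C_+$;*
3. *eigenvalues accumulate at $\Lambda_q$ from every direction in $\mathbb C_+$.*

*Hence the conjecture is true for $q=0$, and both of its implications are false for every $q\ge1$.*

The bound $V\le\epsilon_0$ does not conflict with [S1], where the admissible size of the coupling depends on the shape of $V$.

Theorem A combines the invertibility condition of [BBR2] with the artificial gap method of Markus and Matsaev [MM]. The main new work is Theorem B. We show that at a suitable exceptional coupling the eigenvalues are governed by the tails of a series built from a threshold state (Section 4). We then construct potentials for which these tails are prescribed (Sections 5 and 6).

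## 2. The Birman–Schwinger reduction

A *characteristic value* of a holomorphic function with values in $I+\{\text{compact operators}\}$ is a point where it is not invertible. We use the following properties of the index of a finitely meromorphic Fredholm function along a contour on which it is invertible ([GS]; see [BBR2, Section 2]).

- For a holomorphic function, the index counts the enclosed characteristic values with multiplicity.
- The index is additive under products.
- If $X$ has finite rank, the index of $I+X$ is the winding number of $\det(I+X)$.
- (Rouché.) If $\|X\|<1$ on the contour, the index of $I+X$ is zero.

Let $v=V^{1/2}$ and $Q=\{\kappa:\operatorname{Re}\kappa>0>\operatorname{Im}\kappa,\ |\kappa|^2<b\}$. The map $z=\Lambda_q-\kappa^2$ sends $Q$ onto an upper half-disc centred at $\Lambda_q$. Separation of variables gives, as in [BBR1, S1],
$$v(H_0-z)^{-1}v=\frac{B}{\kappa}+A_q(\kappa),\qquad A_q(\kappa)=v\Big(\sum_{j\ge0}P_j\otimes g_j(\kappa)\Big)v .$$
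Here $B=J^*J$, where $Jf=2^{-1/2}P_q\int vf\,dt$. Since $JJ^*=P_qwP_q$, the nonzero eigenvalues of $B$ are the $\mu_j$. The operators $g_j(\kappa)$ have kernels
$$\frac{e^{-p_j|t-t'|}}{2p_j}\quad(j\ne q),\qquad\quad \frac{e^{-\kappa|t-t'|}-1}{2\kappa}\quad(j=q),$$
where $p_j^2=\kappa^2+2b(j-q)$ and $\operatorname{Re}p_j>0$.

Put $k_j=\sqrt{2b(q-j)}$ for $j\le q$. At $\kappa=0$ the kernel is $\frac{i}{2k_j}e^{ik_j|t-t'|}$ for $j<q$, and $-|t-t'|/2$ for $j=q$. It is real and symmetric for all $j\ge q$.

**Lemma 1.** *$A_q$ is compact-valued, holomorphic in $Q$ and norm continuous on $\overline Q$. Moreover $\|A_q(0)\|\to0$ as $q\to\infty$. If $V$ has compact support, $A_q$ extends holomorphically to a disc around $0$.*

*Proof.* Let $\omega=\langle t\rangle^{-\sigma/2}$. Since $\sigma>3$, the operators $\omega g_j(\kappa)\omega$ are Hilbert–Schmidt, holomorphic in $Q$ and continuous on $\overline Q$. Their norms are at most $C(1+|j-q|)^{-1/2}$, with $C$ independent of $j,q,\kappa$. Each $F^{1/2}P_j$ is compact. By orthogonality of the $P_j$, the sum of the terms with $|j-q|>n$ has norm $O(n^{-1/2})$. This proves the first assertion. For compactly supported $V$, take $\omega$ to be the indicator of an interval. The same argument then works in a disc.

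We have also shown that
$$\|A_q(0)\|\le C\sum_{|j-q|\le n}\|F^{1/2}P_j\|^2+Cn^{-1/2}.$$
It remains to see that $\|F^{1/2}P_j\|\to0$. It suffices to treat $F=1_S$ with $S$ of finite measure. The kernel of $P_j$ has modulus $\frac b{2\pi}|L_j(x)|e^{-x/2}$, where $x=b|\zeta-\zeta'|^2/2$ and $L_j$ is the Laguerre polynomial. This is at most $b/2\pi$, and it tends to zero for each $x>0$. By dominated convergence, $1_SP_j1_S\to0$ in Hilbert–Schmidt norm. ∎

Let $\Pi$ be the orthogonal projection onto $\ker B$. Define
$$\mathcal E_q(V)=\{\Phi\in\mathbb C_+:\ I+\Phi A_q(0)\Pi\ \text{ is not invertible}\}.$$
Set $\lambda=-\kappa/\Phi$ and
$$K(\lambda)=\Phi A_q(-\Phi\lambda),\qquad K_0=K(0),\qquad M(\lambda)=I+K(\lambda)-B/\lambda .$$
For $\lambda\in-Q/\Phi$, the point $z=\Lambda_q-\Phi^2\lambda^2$ is an eigenvalue of $H$ if and only if $\lambda$ is a characteristic value of $M$, and the multiplicities agree [S1, Proposition 3.2].

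## 3. Proof of Theorem A

The nonzero spectrum of $A_0(0)\Pi$ is that of the self-adjoint operator $\Pi A_0(0)\Pi$. Hence $\mathcal E_0=\emptyset$. The operators $A_q(0)\Pi$ are compact and their norms tend to zero, which gives the assertion about $\bigcup_q\mathcal E_q$. Now let $\Phi\notin\mathcal E_q$.

**Step 1: factorization.** We claim that for every $\delta>0$, and all sufficiently small $\lambda\in-Q/\Phi$,
$$M(\lambda)=U(\lambda)G(\lambda),\qquad G(\lambda)=I-B/\lambda+E(\lambda),\qquad\|E(\lambda)\|\le\delta, \tag{3}$$
with $U$ holomorphic and invertible, and $E$ holomorphic and compact.

For $|\lambda|<\eta/2$ put
$$U(\lambda)=I+K_0\Pi+\lambda K_0(\lambda-B)^{-1}1_{(\eta,\infty)}(B).$$
Then
$$M(\lambda)-U(\lambda)(I-B/\lambda)=K(\lambda)-K_0+K_01_{(0,\eta]}(B).$$
Since $K_0$ is compact, the last term tends to zero in norm as $\eta\to0$. For fixed $\eta$, $U(\lambda)$ tends to the invertible operator $I+K_0\Pi$ as $\lambda\to0$. Choosing first $\eta$ and then $|\lambda|$ small proves (3).

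**Step 2: localization.** We have $\|(I-B/\lambda)^{-1}\|=|\lambda|/\operatorname{dist}(\lambda,\operatorname{spec}B)$. By (3), all sufficiently small characteristic values therefore satisfy
$$\operatorname{dist}(\lambda,\operatorname{spec}B)\le\delta|\lambda|. \tag{4}$$
With $\alpha=\arg\Phi\in(0,\pi)$, the sector $-Q/\Phi$ has arguments $\frac\pi2-\alpha<\arg\lambda<\pi-\alpha$. If $\alpha<\pi/2$, then (4) is impossible for small $\delta$. This proves (a). If $\alpha>\pi/2$, the positive direction is interior to the sector. Then (4) gives the localization in (b), and shows that $N(r)$ is finite.

**Step 3: counting.** It suffices to prove (2) for small $\epsilon$. Take $\delta=\epsilon/6$ and write $\lambda=e^\xi$. Let $r_i=e^{a_i}$, $i=1,2$, be small, with $a_2-a_1>2\epsilon$ and with no characteristic value of modulus $r_i$. Put
$$\mathcal R=\{a_1<\operatorname{Re}\xi<a_2,\ |\operatorname{Im}\xi|<10\epsilon\},\qquad 
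\Omega_i=\{|\operatorname{Re}\xi-a_i|<\epsilon/2,\ |\operatorname{Im}\xi|<11\epsilon\}.$$
By (4), $G$ has $N(r_1)-N(r_2)$ characteristic values in $\mathcal R$.

Define $\tilde B$ by replacing each eigenvalue $\mu$ of $B$ with $|\log\mu-a_i|<\epsilon$ by $\tilde\mu=e^{a_i+\epsilon}$, keeping the eigenvectors. Then $|\tilde\mu-\mu|\le2\epsilon\tilde\mu$, and
$$\nu:=\operatorname{rank}(\tilde B-B)\le\sum_{i=1,2}\big(n(r_ie^{-\epsilon})-n(r_ie^\epsilon)\big).$$
For each positive eigenvalue $\tilde\mu$ of $\tilde B$, both $|1-\lambda/\tilde\mu|$ and $|1-\tilde\mu/\lambda|$ are at least $\epsilon/3$ on $\Omega_1\cup\Omega_2$. They are at least $9\epsilon$ on the horizontal sides of $\mathcal R$. On all these sets we thus have $\|E(I-\tilde B/\lambda)^{-1}\|\le\frac12$. By Rouché's theorem, the number of characteristic values of $\tilde G=I-\tilde B/\lambda+E$ in $\mathcal R$ differs from $n(r_1)-n(r_2)$ by at most $\nu$.

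Next, $G=(I+X)\tilde G$, where
$$X=(\tilde B-B)(\lambda-\tilde B)^{-1}\big(I+E(I-\tilde B/\lambda)^{-1}\big)^{-1}.$$
This operator has rank at most $\nu$. Its norm is at most $12$ on $\Omega_i$ and at most $\frac12$ on the horizontal sides. Let $f=\det(I+X)$. Then $|f|\le13^\nu$ on $\Omega_i$. On the horizontal sides $|f|\ge2^{-\nu}$, and $\operatorname{Im}\operatorname{tr}\log(I+X)$ is a branch of $\arg f$ bounded by $\nu$.

Consider the vertical side $\operatorname{Re}\xi=a_i$. Multiply $f$ by a unimodular constant so that it is positive at the upper endpoint. The function
$$\tfrac12\Big(f(\xi)+\overline{f(2a_i-\bar\xi)}\Big)$$
is holomorphic in $\Omega_i$ and equals $\operatorname{Re}f$ on this side. Its modulus is at most $13^\nu$ in $\Omega_i$ and at least $2^{-\nu}$ at the endpoint. By Jensen's inequality, after a conformal map of $\Omega_i$ onto a disc, it has at most $C\nu$ zeros on the side. The constant is absolute, because the configuration is independent of $\epsilon$ up to similarity. So $\arg f$ changes by at most $\pi(C\nu+1)$ along the side.

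Since $f=1$ when $\nu=0$, the winding number of $f$ along $\partial\mathcal R$ is $O(\nu)$ in all cases. Therefore
$$|N(r_1)-N(r_2)-n(r_1)+n(r_2)|\le C\nu .$$
Fixing $r_2$ gives (2). The excluded values of $r_1$ are covered by right continuity.

**Step 4: there are infinitely many eigenvalues.** Suppose $N$ were bounded. Since $n(r)\to\infty$, (2) would give $n(re^{-\epsilon})\ge(1+\frac1{2C})\,n(re^\epsilon)$ for all small $r$. For $\epsilon$ small enough, iterating this contradicts $n(r)=O(r^{-p})$. ∎

## 4. Eigenvalues at an exceptional coupling

From now on $q\ge1$ and $\Phi\in\mathbb C_+$ are fixed. We use the following form of the Schur complement. The symbol $f\otimes x$ denotes the operator $g\mapsto x(g)f$.

**Lemma 2.** *Let $\mathcal L_0-I$ be a compact operator on a Banach space, with $\ker\mathcal L_0=\mathbb Cu_0\ne\{0\}$. Let $y\neq0$ be a bounded functional vanishing on $\operatorname{Ran}\mathcal L_0$. Choose a vector $f_0$ and a bounded functional $x$ with $y(f_0)=x(u_0)=1$. Then $\mathcal L_1=\mathcal L_0+f_0\otimes x$ is invertible. For small operators $E$, put*
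$$u(E)=(\mathcal L_1+E)^{-1}f_0,\qquad\Delta(E)=1-x(u(E)).$$
*These depend holomorphically on $E$, with $u(0)=u_0$, and*
$$\mathcal L_0+E=(\mathcal L_1+E)\big(I-u(E)\otimes x\big),\qquad |\Delta(E)-y(Eu_0)|\le C\,\|y\circ E\|\,\|Eu_0\|. \tag{5}$$
*In particular, $\mathcal L_0+E$ is invertible if $\Delta(E)\ne0$, and has kernel $\mathbb Cu(E)$ otherwise.*

*Proof.* We have $\mathcal L_1u_0=f_0$ and $y\circ\mathcal L_1=x$. If $\mathcal L_1g=0$, then $x(g)=0$ and $\mathcal L_0g=0$, so $g=0$. Thus $\mathcal L_1$ is invertible. The factorization is immediate. The resolvent identity, used twice, gives $\Delta(E)=y(Eu_0)-y\big(E(\mathcal L_1+E)^{-1}Eu_0\big)$. ∎

*Sector $m$* means the space of functions of the form $e^{im\theta}f(\rho,t)$. The space $\operatorname{Ran}P_j$ has the standard orthonormal basis $\phi_{j,m}$, $m\ge-j$, in which $\phi_{j,m}$ is $e^{im\theta}$ times a real function of $\rho$. In particular, $\phi_{j,-j}$ is a multiple of $\bar\zeta^je^{-b\rho^2/4}$. Write $\phi_m=\phi_{q,m}$, regarded also as a function on $\mathbb R^3$. For $m\ge0$,
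$$\phi_m=\Big(\frac{q!\,(b/2)^{m+1}}{\pi\,(q+m)!}\Big)^{1/2}\zeta^m\,L_q^{(m)}(b\rho^2/2)\,e^{-b\rho^2/4}. \tag{6}$$

Introduce the bilinear form and the operator
$$[f,g]=\int_{\mathbb R^3}f(\zeta,t)\,g(\bar\zeta,t),\qquad R=\sum_jP_j\otimes g_j(0).$$
Then $K_0=\Phi vRv$. Since $\phi_{j,m}(\bar\zeta)=\overline{\phi_{j,m}(\zeta)}$, the operator $R$ is symmetric for $[\cdot,\cdot]$.

Call a bounded, compactly supported $V\ge0$, $V\not\equiv0$, *balanced* if $V$ is even in $\theta$ and $w$ is radial. The potential itself need not be axisymmetric. For balanced $V$, put
$$\beta_m=\tfrac12[V\phi_m,\phi_m]=\int_{\mathbb R^2} w|\phi_m|^2,\qquad e_m=\frac{v\phi_m}{\sqrt{2\beta_m}},\qquad m\ge-q .$$
The $e_m$ are orthonormal, $[f,e_m]=\langle f,e_m\rangle$, and $B=\sum\beta_m[\cdot,e_m]e_m$. So $(\mu_j)$ is the decreasing rearrangement of $(\beta_m)$. Both $K_0$ and $\Pi$ are symmetric for $[\cdot,\cdot]$.

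**Proposition 3.** *Let $V$ be balanced, with $\beta_{m+1}/\beta_m\to0$ and $\ker(I+K_0\Pi)=\mathbb C\psi$. Put*
$$c_m=[\psi,e_m]^2,\qquad D_m=\sum_{n>m}c_n .$$
*Suppose that for large $m$ we have $D_m\ne0$, and that $\gamma'_m=D_m/D_{m-1}$ satisfies $0<\gamma_-\le|\gamma'_m|\le\gamma_+<1$. Then the characteristic values of $M$ in a small punctured disc around $0$ are simple and form a sequence*
$$\lambda_m=\gamma_m'\beta_m(1+o(1)),\qquad m\to\infty .$$

*Proof.* By Lemma 1, $K$ is holomorphic near $0$. Fix a small $\epsilon>0$ and consider $\lambda$ with
$$\sqrt{\beta_m\beta_{m+1}}\le|\lambda|\le\sqrt{\beta_{m-1}\beta_m},\qquad|\lambda-\beta_m|\ge\epsilon\beta_m. \tag{7}$$
All estimates below are uniform in such $\lambda$ as $m\to\infty$. Write
$$(I-B/\lambda)^{-1}=\Pi+T,\qquad T=\sum_n\tau_n[\cdot,e_n]e_n,\qquad\tau_n=\frac\lambda{\lambda-\beta_n}.$$

We have $\tau_m=O(1)$, and $\tau_n=1+o(1)$ uniformly for $n>m$. For $n<m$,
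$$|\tau_n|\le2\Big(\frac{\beta_m}{\beta_{m-1}}\Big)^{1/2}\frac{\beta_{m-1}}{\beta_n}\le o(1)\,(\gamma_-/2)^{m-n}.$$
Since $c_n=D_{n-1}-D_n$, the hypotheses give
$$|c_n|\le C\gamma_-^{\,n-m}|D_m|\quad(n\le m),\qquad\sum_{n\ge m}|c_n|\le C|D_m|,\qquad|\lambda|=o(|D_m|).$$
It follows that
$$[T\psi,\psi]=\tau_mc_m+D_m+o(|D_m|),\qquad\|T\psi\|^2=\sum|\tau_n|^2|c_n|=O(|D_m|). \tag{8}$$
The operators $T$ are uniformly bounded, and $T^*\to0$ strongly. The bounded vectors $|D_m|^{-1/2}T\psi$ tend weakly to zero, because $\tau_n=O(\lambda)$ for each fixed $n$. Compactness of $K_0$ now gives
$$\|K_0T\|=o(1),\qquad\|K_0T\psi\|=o(|D_m|^{1/2}). \tag{9}$$

Write $M=(\mathcal L_0+E)(I-B/\lambda)$, where
$$\mathcal L_0=I+K_0\Pi,\qquad E=K(\lambda)(\Pi+T)-K_0\Pi=K_0T+O(\lambda).$$
We have $K_0\Pi\psi=-\psi$. By symmetry, the nonzero functional $y=[\cdot,\Pi\psi]$ vanishes on $\operatorname{Ran}\mathcal L_0$, and $y(K_0Tf)=-[f,T\psi]$. Hence, by (8) and (9),
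$$\|y\circ E\|=O(|D_m|^{1/2}),\qquad\|E\psi\|=o(|D_m|^{1/2}).$$
Lemma 2 and (8) yield
$$\Delta(E)=-\tau_mc_m-D_m+o(|D_m|)=-D_{m-1}\Big(\frac{\lambda-\gamma'_m\beta_m}{\lambda-\beta_m}+o(1)\Big). \tag{10}$$

So $M$ is invertible in the annulus in (7), except possibly in the two disjoint discs of radius $\epsilon\beta_m$ centred at $\gamma'_m\beta_m$ and at $\beta_m$. Along their boundaries we compute the index of
$$M=(\mathcal L_1+E)\,\big(I-u(E)\otimes x\big)\,(I-B/\lambda).$$
The function $E$ is finitely meromorphic in the discs and small on their boundaries. So the first factor has index $0$. The second factor has determinant $\Delta(E)$. By (10), its index is $+1$ around $\gamma'_m\beta_m$ and $-1$ around $\beta_m$. The third factor has indices $0$ and $+1$, respectively.

Thus $M$ has exactly one characteristic value in the first disc and none in the second. The annuli cover a punctured disc and $\epsilon$ is arbitrary, so the proposition follows. ∎

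## 5. An axisymmetric exceptional potential

### Threshold states

A *slab* is a set $\{|t|<L\}$, and a *cylinder* is a set $Z=\{\rho<\rho_0,\ |t|<L\}$.

On $L^2$ of a slab, $R$ is bounded. It is compact in each sector, since there each $P_j$ has rank at most one. Also $(H_0-\Lambda_q)Rf=f$ in the sense of distributions. By interior elliptic regularity and Sobolev embedding, $R:L^2(Z)\to C(\overline Z)$ is compact. Angular Fourier coefficients tend to zero uniformly on compact subsets of $C(\overline Z)$. Therefore
$$\|R|_{\text{sector }m}\|\to0\quad(|m|\to\infty),\qquad\text{both on }L^2(Z)\text{ and on }L^\infty(Z). \tag{11}$$

For balanced $V$, put
$$\mathcal P_Vu=\sum_{m\ge-q}\frac{[Vu,\phi_m]}{[V\phi_m,\phi_m]}\,\phi_m,\qquad Y_V=V(I-\mathcal P_V)=v\Pi v,\qquad\mathcal L(V)=I+\Phi RY_V .$$
Then
$$(I+K_0\Pi)\,vu=v\,\mathcal L(V)u. \tag{12}$$

If $V$ is axisymmetric, $\mathcal L(V)$ splits into operators $\mathcal L^m(V)$ in the sectors. The formula for $\mathcal L^m(V)$ makes sense for every bounded real axisymmetric $V$ supported in a slab, provided $[V\phi_m,\phi_m]\ne0$ when $m\ge-q$. We let it act on any slab or cylinder outside which $V$ vanishes. Its kernel does not depend on this choice, because a kernel element extends to $\mathbb R^3$ by $u=-\Phi RY_Vu$.

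Let $V\ge0$ be axisymmetric and $0\ne u\in\ker\mathcal L^m(V)$. Write
$$\Psi=u-\mathcal P_Vu=e^{im\theta}\chi(\rho,t),$$
and call $\chi$ the *profile* of $u$. It is continuous. We have $u=-\Phi RV\Psi$, so $V\Psi\neq0$. Also $[V\Psi,\phi_m]=0$ when $m\ge-q$. We need three properties of profiles.

**The equation.** Since $(H_0+\Phi V-\Lambda_q)\Psi=0$,
$$-\chi_{\rho\rho}-\rho^{-1}\chi_\rho-\chi_{tt}+\big((m/\rho-b\rho/2)^2-b-\Lambda_q+\Phi V\big)\chi=0. \tag{13}$$

**Behaviour at infinity.** As $t\to\pm\infty$, locally uniformly in $\zeta$,
$$\Psi=\sum_{\max(0,-m)\le j\le q}\alpha_j^\pm e^{ik_j|t|}\phi_{j,m}+o(1),\qquad\text{and some }\alpha_j^\pm\text{ with }j<q\text{ is nonzero}. \tag{14}$$
Indeed, the part with $j>q$ decays exponentially in $L^2(\mathbb R^2)$, hence locally uniformly by elliptic regularity. The part with $j=q$ has no linear growth because $[V\Psi,\phi_m]=0$.

For the last assertion, note that
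$$0<\langle\Psi,V\Psi\rangle=-\Phi\langle RV\Psi,V\Psi\rangle ,$$
so $\langle RV\Psi,V\Psi\rangle$ is not real. The imaginary part of $R$ is $\sum_{j<q}P_j\otimes\frac{\cos k_j(t-t')}{2k_j}$. It would annihilate $V\Psi$ if all $\alpha_j^\pm$ with $j<q$ vanished.

**First variation.** By symmetry of $R$ and $Y_V$, the nonzero functional $y_u=[\cdot,Y_Vu]$ vanishes on $\operatorname{Ran}\mathcal L^m(V)$. For an axisymmetric variation $\dot V$,
$$y_u(\dot{\mathcal L}^mu)=-[\dot Yu,u]=-\int_{\mathbb R^3}\dot V\chi^2. \tag{15}$$
For the second equality, differentiate $[Y_Vu,u]=[V\Psi,\Psi]$ with $u$ fixed. The variation of $\Psi$ is a multiple of $\phi_m$ and contributes nothing.

### The construction

Let $\ell=1-q$ and $k=\sqrt{2b}$. Sector $\ell$ contains exactly the levels $j\ge q-1$. Call $V$ *admissible* if

- $V$ is axisymmetric and vanishes outside a cylinder $Z$;
- $0<\inf_ZV\le\sup V<\epsilon_0$;
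- $\dim\ker\mathcal L^\ell(V)=1$.

**Proposition 4.** *There is an admissible $V_0$, with cylinder $\{\rho<\rho_0,\ |t|<L\}$ and profile $\chi$ in sector $\ell$, such that:*

*(i) $\ker\mathcal L^m(V_0)=\{0\}$ for all $m\ne\ell$;*

*(ii) the function $\chi(\rho_0,\cdot)$ takes three non-collinear values on $(-L,L)$.*

*Proof.* **Step 1: admissible potentials exist.** We start from a spectral singularity of a complex barrier, a phenomenon familiar from optics [M]. Let $V_\infty=a1_{\{|t|<L\}}$ with $a>0$. Then $\mathcal L^\ell(V_\infty)$ is a direct sum, over $j\ge q-1$, of operators on $L^2(-L,L)$.

For $j\ne q$ the summand is $I+\Phi a\,g_j(0)$. For $j=q$ it is $I+\Phi a\,g_q(0)\pi_0$, where $\pi_0$ is the orthogonal projection onto functions of mean zero. The summands with $j\ge q$ are injective, because $g_j(0)$ is self-adjoint and $\Phi$ is not real. The kernel of the summand $j=q-1$ consists of the solutions of
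$$-f''+\Phi af=k^2f,\qquad f'(\pm L)=\pm ikf(\pm L).$$
It has dimension at most one. Let $k'=\sqrt{k^2-\Phi a}$, with $\operatorname{Re}k'>0>\operatorname{Im}k'$. Then $f=\cos k't$ is a solution if
$$e^{2ik'L}=\frac{k'+k}{k'-k}=-\frac{(k'+k)^2}{\Phi a}. \tag{16}$$
Equality of the moduli in (16) defines a continuous function $L(a)$, which tends to $\infty$ as $a\to0$. The argument $2L(a)\operatorname{Re}k'$ of the left side then tends to $\infty$, while the argument of the right side converges. So (16) has solutions with arbitrarily small $a$. Fix one with $a<\epsilon_0$.

Near $0$ we have $f^2=1-k'^2t^2+O(t^4)$, with $k'^2\notin\mathbb R$. Hence $\operatorname{Re}f^2$ and $\operatorname{Im}f^2$ are linearly independent. Choose bounded real functions $W_1,W_2$ on $(-L,L)$ with $\int W_1f^2=1$ and $\int W_2f^2=i$. For $s\in\mathbb R^2$, consider
$$V_{s,\rho_0}=\big(a+s_1W_1(t)+s_2W_2(t)\big)1_{\{\rho<\rho_0,\ |t|<L\}} .$$
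Since $R$ is compact in sector $\ell$ of the slab, $\mathcal L^\ell(V_{s,\rho_0})\to\mathcal L^\ell(V_{s,\infty})$ in norm as $\rho_0\to\infty$, uniformly for small $s$.

Lemma 2 at $V_\infty$ therefore gives continuous functions $\Delta_{\rho_0}(s)$ converging uniformly to $\Delta_\infty(s)$. By (15), $\Delta_\infty(s)=-(s_1+is_2)+O(|s|^2)$. For large $\rho_0$, the function $\Delta_{\rho_0}$ thus has nonzero winding number on a small circle, and it vanishes somewhere inside. The corresponding potential is admissible.

**Step 2: deformations.** Let $V$ be admissible, with cylinder $Z$ and profile $\chi$ in sector $\ell$. The functions $\operatorname{Re}\chi^2$ and $\operatorname{Im}\chi^2$ are linearly independent on $Z$. Otherwise $\chi$ would be nonzero with constant argument on some open subset of $Z$, contradicting (13), since $V\operatorname{Im}\Phi>0$ there. So there are bounded real axisymmetric $U_1,U_2$, vanishing outside $Z$, with
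$$\int U_1\chi^2=1,\qquad\int U_2\chi^2=i. \tag{17}$$

Let $U$ be bounded and axisymmetric, with positive infimum on a cylinder $Z'\supset Z$, and zero outside $Z'$. Lemma 2, (15) and the implicit function theorem give a $C^1$ curve
$$V_\tau=V+\tau U+s_1(\tau)U_1+s_2(\tau)U_2,\qquad s_i(0)=0,$$
which is admissible for small $\tau>0$. Its derivative at $\tau=0$ is
$$\dot V=U-U_1\int U\operatorname{Re}\chi^2-U_2\int U\operatorname{Im}\chi^2. \tag{18}$$

For small $\tau\ge0$ we have $\|Y_{V_\tau}\|\le\epsilon_0$. By (11), $\mathcal L^m(V_\tau)$ is therefore invertible for all $m$ outside a fixed finite set. By upper semicontinuity of the kernel dimension in the remaining sectors,
$$\dim\ker\mathcal L^m(V_\tau)\le\dim\ker\mathcal L^m(V)\qquad\text{for all $m$ and small }\tau>0. \tag{19}$$

**Step 3: property (i).** Choose an admissible $V$ that minimizes the finite number $\sum_m\dim\ker\mathcal L^m(V)$. Then equality holds in (19), for every $U$ as above. After reflecting $t$ if necessary, (14) gives, as $t\to+\infty$,
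$$\chi(\rho,t)=\alpha e^{ikt}\phi_{q-1,\ell}(\rho)+\alpha'\phi_{q,\ell}(\rho)+o(1),\qquad\alpha\ne0. \tag{20}$$
Here $\phi_{q-1,\ell}(\rho)\ne0$ for all $\rho>0$.

Suppose that $0\ne\tilde u\in\ker\mathcal L^m(V)$ for some $m\ne\ell$, with profile $\tilde\chi$. By compactness, orthonormal bases of $\ker\mathcal L^m(V_\tau)$ converge along a sequence $\tau\downarrow0$ to an orthonormal family in $\ker\mathcal L^m(V)$. This family is a basis, because the dimensions agree. So along this sequence $\tilde u=\lim u_\tau$, with $u_\tau\in\ker\mathcal L^m(V_\tau)$. By (15),
$$0=\tau^{-1}y_{\tilde u}\big((\mathcal L^m(V_\tau)-\mathcal L^m(V))u_\tau\big)\longrightarrow-\int\dot V\tilde\chi^2 .$$
Insert (18). Differences of the allowed functions $U$ give all bounded, compactly supported, real axisymmetric functions. We conclude that
$$\tilde\chi^2=C_1\chi^2+C_2\bar\chi^2\quad\text{everywhere,}$$
for some constants $C_1,C_2$.

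Multiply this identity by $e^{2ikt}$, average over $0<t<t_1$, and let $t_1\to\infty$. By (14), $\chi^2$ and $\tilde\chi^2$ asymptotically contain only nonnegative frequencies, so their contributions vanish. By (20), that of $\bar\chi^2$ does not. Hence $C_2=0$.

Thus, on some open set, $\chi\neq0$ and $\tilde\chi$ is a nonzero constant multiple of $\chi$. Subtracting the equations (13) for $m$ and for $\ell$ gives $(m^2-\ell^2)\rho^{-2}=b(m-\ell)$ on that set. This is impossible, so $V$ satisfies (i).

**Step 4: property (ii).** Let $\rho_0$ be the radius of $Z$. By (20), the curve $\chi(\rho_0,\cdot)$ asymptotically runs around a circle. So it takes three non-collinear values on $(-L',L')$ for large $L'$. Apply Step 2 with $Z'=\{\rho<\rho_0,\ |t|<L'\}$ and $U=1_{Z'}$.

For small $\tau>0$, property (i) persists by (19). By Lemma 2 and the boundedness of $R:L^2(Z')\to C(\overline{Z'})$, the profile of $V_\tau$ converges to $\chi$ uniformly on $\overline{Z'}$. So (ii) holds as well, and we take $V_0$ to be this potential. ∎

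## 6. Proof of Theorem B

Take $V_0$, its cylinder $Z$ and its profile $\chi$ from Proposition 4. Let $u_0$ be the corresponding kernel element, and choose $U_1,U_2$ as in (17). By (ii), the functions $1$, $\operatorname{Re}\chi(\rho_0,\cdot)$ and $\operatorname{Im}\chi(\rho_0,\cdot)$ are linearly independent. So there are bounded real functions $h_1,h_2$ on $(-L,L)$ with
$$\int h_1=\int h_2=0,\qquad\int h_1(t)\chi(\rho_0,t)\,dt=1,\qquad\int h_2(t)\chi(\rho_0,t)\,dt=i. \tag{21}$$

Let $m_0$ be a large integer, to be fixed below. For $s\in\mathbb R^2$ and a summable complex sequence $\xi=(\xi_m)_{m\ge m_0}$, define $V=0$ outside $Z$, and on $Z$
$$V=V_0+s_1U_1+s_2U_2+2\sum_{m\ge m_0}\big(h_1(t)\operatorname{Re}\xi_m+h_2(t)\operatorname{Im}\xi_m\big)\cos\big((m-\ell)\theta\big).$$
For small $(s,\xi)$ we have $0<\inf_ZV\le\sup V<\epsilon_0$. By (21), $w$ is radial and independent of $\xi$. So $V$ is balanced. The numbers $\beta_m=\beta_m(s)$ are affine in $s$, and $\beta_m(s)/\beta_m(0)=1+O(|s|)$ uniformly in $m$.

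We will choose $(s,\xi)$ so that $\Phi$ remains exceptional while the coefficients $[\psi,e_m]$, $m\geq m_0$, take prescribed values.

**Step 1: estimates for $\phi_m$.** Norms of $\phi_m$ are now taken over the disc $\rho<\rho_0$. For bounded $x$ we have $L_q^{(m)}(x)=\binom{m+q}q(1+O(1/m))$. So by (6), for large $m$, the radial part of $\phi_m$ is nonnegative and comparable to $\|\phi_m\|_\infty(\rho/\rho_0)^m$ on the disc. Also $\|\phi_{m+1}\|_\infty/\|\phi_m\|_\infty=O(m^{-1/2})$. Hence
$$\|\phi_m\|_1\asymp\frac{\|\phi_m\|_\infty}m,\qquad\beta_m\asymp\frac{\|\phi_m\|_\infty^2}m,\qquad\frac{\beta_{m+1}}{\beta_m}\to0. \tag{22}$$
The probability densities $|\phi_m|/\|\phi_m\|_1$ concentrate on the circle $\rho=\rho_0$. Moreover, $\beta_m=\mu_{m+q+1}$ for large $m$.

**Step 2: the function space.** Let $\mathcal W$ be the Banach algebra of functions $f=\sum_mf_m(\rho,t)e^{im\theta}$ on $Z$, with norm $\sum_m\|f_m\|_\infty$. By (11), $R$ is compact on $\mathcal W$. We have
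$$|[f,\phi_m]|\le2L\,\|f_m\|_\infty\|\phi_m\|_1,\qquad\|\phi_m\|_1\|\phi_m\|_\infty\le C\beta_m. \tag{23}$$
So $\mathcal P_V$ is bounded on $\mathcal W$. Consequently $\mathcal L(V)-I$ is compact on $\mathcal W$ and depends real-analytically on $(s,\xi)$. By Proposition 4, $\ker\mathcal L(V_0)=\mathbb Cu_0$.

Apply Lemma 2 in $\mathcal W$, with $y=y_{u_0}$. Choose $f_0$ in sector $\ell$, and choose $x$ vanishing on the other sectors. Then $\mathcal L_1$ preserves all sectors. We obtain analytic functions $\Delta(s,\xi)\in\mathbb C$ and $u(s,\xi)\in\mathcal W$. Put $\psi=vu$ and, for $m\ge m_0$,
$$\Gamma_m(s,\xi)=\frac{\sqrt{2\beta_m(0)}}{\|\phi_m\|_1}\,[\psi,e_m]=\Big(\frac{\beta_m(0)}{\beta_m(s)}\Big)^{1/2}\frac{[Vu,\phi_m]}{\|\phi_m\|_1}. \tag{24}$$
By (23), $(\Delta,\Gamma)$ is a real-analytic map from a neighbourhood of $0$ in $\mathbb R^2\times\ell^1$ to $\mathbb C\times\ell^1$. It vanishes at $0$, because $V_0u_0$ lies in sector $\ell<m_0$.

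**Step 3: the derivative at $0$ is invertible.** When $\xi=0$, the function $u$ stays in sector $\ell$, so $\Gamma=0$. By (15) and (17), the derivative of $\Delta$ in the direction $s$ is $-(s_1+is_2)$.

Now differentiate in a direction $\xi$. The term of $\dot V$ containing $\xi_m$ maps sector $\ell$ into the sectors $m$ and $2\ell-m$, and $2\ell-m<\ell<m_0$. Hence $\dot\Delta=0$, and
$$\dot\Gamma_m=\frac{[\dot Vu_0,\phi_m]+[V_0\dot u,\phi_m]}{\|\phi_m\|_1}.$$

In the first term we may replace $u_0$ by $e^{i\ell\theta}\chi$, since their difference is independent of $t$ and $\int h_i=0$. This term therefore equals
$$\int_{\rho<\rho_0}\frac{|\phi_m|}{\|\phi_m\|_1}\int_{-L}^L\big(h_1(t)\operatorname{Re}\xi_m+h_2(t)\operatorname{Im}\xi_m\big)\chi(\rho,t)\,dt\,d^2\zeta=\xi_m+o(1)|\xi_m| .$$
Here we used (21), the continuity of $\chi$, and the concentration from Step 1.

For the second term, $\dot u=-\Phi\mathcal L_1^{-1}R\dot Yu_0$. By (23), the component of $\dot Yu_0$ in sector $m$ has supremum at most $C|\xi_m|$. By (11), the component of $\dot u$ in that sector is $o(1)|\xi_m|$. By (23) again, the second term is $o(1)|\xi_m|$.

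So $|\dot\Gamma_m-\xi_m|\le\epsilon_m|\xi_m|$, where $\epsilon_m\to0$ and $\epsilon_m$ does not depend on $m_0$ or $\xi$. Fix $m_0$ so that $\epsilon_m\le\frac12$ for $m\ge m_0$. The derivative of $(\Delta,\Gamma)$ at $0$ is then an isomorphism of real Banach spaces.

**Step 4: prescribing the coefficients.** Given $(\gamma_j)$, put
$$\hat D_m=\prod_{j=1}^{m+q+1}\gamma_j,$$
and choose $d_m$ with $d_m^2=\hat D_{m-1}-\hat D_m$. The $d_m$ decay exponentially. By (22), the factor $\sqrt{2\beta_m(0)}/\|\phi_m\|_1$ in (24) is $O(m^{1/2})$. The inverse function theorem therefore gives, for each small $\eta>0$, a pair $(s,\xi)=O(\eta)$ with
$$\Delta(s,\xi)=0,\qquad[\psi,e_m]=\eta\,d_m\quad\text{for all }m\ge m_0 .$$

By Lemma 2 and (12), $\psi$ is a nonzero element of $\ker(I+K_0\Pi)$. We check that it spans this kernel in $L^2(\mathbb R^3)$. Kernel elements vanish outside $Z$, and $v$ is bounded below on $Z$. So by (12) it suffices to consider $\mathcal L(V)$ on $L^2(Z)$. There the $\phi_m$ are orthogonal, with squared norms comparable to $\beta_m$. Hence $\mathcal L(V)$ is norm continuous in $(s,\xi)$ on $L^2(Z)$ as well. Its kernel is one-dimensional at $V_0$, and so has dimension at most one for small $\eta$.

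All hypotheses of Proposition 3 now hold, with $D_m=\eta^2\hat D_m$ and $\gamma_m'=\gamma_{m+q+1}$ for large $m$. Since $\beta_m=\mu_{m+q+1}$, the small characteristic values of $M$ are simple and form a sequence $\gamma_j\mu_j(1+o(1))$. Multiply them by $-\Phi$ to obtain the numbers $\kappa_j$. By Section 2, the eigenvalues of $H$ near $\Lambda_q$ are exactly the points $\Lambda_q-\kappa_j^2$ with $\kappa_j\in Q$, and they are algebraically simple. ∎

## References

[BBR1] J.-F. Bony, V. Bruneau, G. Raikov, *Resonances and spectral shift function near the Landau levels*, Ann. Inst. Fourier 57 (2007); arXiv:math/0603731.

[BBR2] J.-F. Bony, V. Bruneau, G. Raikov, *Counting function of characteristic values and magnetic resonances*, Comm. Partial Differential Equations 39 (2014); arXiv:1109.3985.

[GS] I. C. Gohberg, E. I. Sigal, *An operator generalization of the logarithmic residue theorem and the theorem of Rouché*, Math. USSR-Sb. 13 (1971).

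[M] A. Mostafazadeh, *Spectral singularities of complex scattering potentials and infinite reflection and transmission coefficients at real energies*, Phys. Rev. Lett. 102 (2009), 220402.

[MM] A. S. Markus, V. I. Matsaev, *A theorem on comparison of spectra, and spectral asymptotics for a Keldysh pencil*, Math. USSR-Sb. 51 (1985), 389–404.

[R] G. D. Raikov, *Eigenvalue asymptotics for the Schrödinger operator with homogeneous magnetic potential and decreasing electric potential. I*, Comm. Partial Differential Equations 15 (1990).

[RW] G. D. Raikov, S. Warzel, *Quasi-classical versus non-classical spectral asymptotics for magnetic Schrödinger operators with decreasing electric potentials*, Rev. Math. Phys. 14 (2002), 1051–1072.

[S1] D. Sambou, *On eigenvalue accumulation for non-self-adjoint magnetic operators*, arXiv:1506.06723.

[S2] D. Sambou, *A simple criterion for the existence of nonreal eigenvalues for a class of 2D and 3D Pauli operators*, arXiv:1506.05756.

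[S3] D. Sambou, *Spectral non-self-adjoint analysis of complex Dirac, Pauli and Schrödinger operators of full rank with constant magnetic fields*, arXiv:1408.2109.
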